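\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\serv}{\mathrm{serv}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\save}{\mathrm{save}}
\newcommand{\len}{\mathrm{len}}

\title{Constant Factor Approximation for Capacitated Knapsack Median and $k$-Median with Unsplittable Demands and $(1+\epsilon)$ Capacity Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hard capacitated median problems in which clients have arbitrary demands and each client must be served by a single facility. For uniform capacities and every fixed $\eps>0$, we give a deterministic constant factor approximation for capacitated $k$-median and $k$-facility location that opens at most $k$ facilities and violates capacities by a factor of $1+\eps$. Some violation is necessary unless P$=$NP, and the smallest violation previously known to us for a constant factor is $2+\eps$. For capacitated knapsack median we obtain the same guarantee while exceeding the budget by at most $\eps$ times the largest facility cost. The results hold for arbitrary capacities with an additive overload of $\eps$ times the largest capacity.

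The main tool is a decomposition lemma. If points of a metric space carry vectors from a fixed finite set of integer vectors, and these sum to zero, then the points split into zero-sum groups of constant size whose total diameter is within a constant factor of the transportation cost. The lemma lets us satisfy the packing constraints with no loss in the facility costs.

\textbf{keywords:} Capacitated Knapsack Median, Capacitated $k$-Median, Unsplittable Demands
\end{abstract}

\section{Introduction}

In the capacitated knapsack median problem (CKnM) we are given facilities $\F$ and clients $\C$ in a metric $c$, together with a budget $\B$. Facility $i$ has a capacity $u_i$ and a facility cost $f_i\ge 0$, and can be opened at most once. Client $j$ has a demand $d_j>0$. We must open a set $S$ with $f(S)\le\B$ and assign each client $j$ to one facility $\sigma(j)\in S$, so that the demand assigned to $i$ (its \emph{load}) is at most $u_i$. The objective is the \emph{service cost} $\serv(\sigma)=\sum_j d_j\,c(j,\sigma(j))$. We write $u_{\max}$ and $f_{\max}$ for the largest capacity and the largest facility cost. We may assume $f_{\max}\le\B$.

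Grover, Gupta, Khuller and Pancholi~\cite{GGKP} gave a constant factor approximation for unit demands and uniform capacities, violating the capacities by a factor of $2+\eps$ and the budget by a factor of $1+\eps$. They asked whether the capacity violation can be brought down to $1+\eps$. We show that it can, for arbitrary unsplittable demands. In all our results the comparison is with an optimal solution that violates nothing.

\begin{theorem}\label{thm:knap}
For every fixed $\eps>0$ there is a deterministic polynomial time algorithm that approximates CKnM with arbitrary unsplittable demands within a constant factor. The load of each facility $i$ is at most $u_i+\eps u_{\max}$, and the total facility cost is at most $\B+\eps f_{\max}$.
\end{theorem}

For uniform capacities, or capacities within a constant ratio of each other, the overload is a factor of $1+\eps$ after rescaling $\eps$. It cannot be removed, because deciding whether an instance is feasible contains bin packing.

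In the capacitated $k$-facility location problem (C$k$FLP), at most $k$ facilities may be opened, and their opening costs are added to the objective. Here the bound $k$ is met exactly.

\begin{theorem}\label{thm:kflp}
For every fixed $\eps>0$ there is a deterministic polynomial time algorithm that approximates C$k$FLP with arbitrary unsplittable demands within a constant factor. It opens at most $k$ facilities, and the load of each facility $i$ is at most $u_i+\eps u_{\max}$.
\end{theorem}

\begin{corollary}\label{cor:kmed}
For every fixed $\eps>0$, uniform hard capacitated $k$-median with arbitrary unsplittable demands has a constant factor approximation that opens at most $k$ facilities and violates capacities by a factor of at most $1+\eps$.
\end{corollary}

The approximation factor and the exponent of the running time depend on $\eps$. Our proofs make both large, and we do not optimize them.

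\subsection{Motivation and Challenges}

A client that stands for a store, a town or a server often cannot be divided among facilities. The standard way to handle this is to solve the splittable problem and then apply the rounding of Shmoys and Tardos~\cite{ST}. That rounding can add a whole client to each facility, so it may double the load.

The known $(1+\eps)$-violation algorithms for unit demands rely on the fact that a small overload at $1/\eps$ facilities can absorb the demand of one more facility. This fails for unsplittable demands. If every demand is half the capacity, an overload below $3/2$ creates no room at all. The number of clients of each large size must be matched by an equal number of places, and a single missing place can force a change far away.

A bound on the number or the cost of the facilities adds a second difficulty. We cannot repair a shortage by opening a constant factor more facilities. The algorithm must collect all of the saving in facility cost that the optimum gets from packing its clients well.

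\subsection{Related Work}

For unit demands, Byrka, Fleszar, Rybicki and Spoerhase~\cite{BFRS} gave a constant factor for uniform C$k$FLP with capacity violation $2+\eps$. For $k$-median, Li~\cite{Li15,Li16} obtained a constant factor with $(1+\eps)k$ facilities. Capacity violation $1+\eps$ was achieved by Byrka, Rybicki and Uniyal~\cite{BRU} for uniform capacities and by Demirci and Li~\cite{DL} for general capacities. Dai and Li~\cite{DaiLi} recently simplified these results. Combined with~\cite{ST}, they give violation $2+\eps$ for uniform capacities and polynomially bounded integer demands that cannot be split. With no violation, an $O(\log k)$ factor is known for unit demands~\cite{ABMMW}. Knapsack median without capacities was approximated within a constant factor in~\cite{KKNSS,Kumar}, and the capacitated version was first studied in~\cite{GGKP}.

For unsplittable demands, violations below $2$ have been studied for facility location, where there is no bound on the open facilities. Bateni and Hajiaghayi~\cite{BH} gave an $O(\log n)$ factor with violation $1+\eps$ for uniform capacities. Behsaz, Salavatipour and Svitkina~\cite{BSS} gave constant factors with violations $3/2$ and $4/3$.

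The work closest to ours in technique is that of Zhao and Xiao~\cite{ZX} on capacitated-cable facility location with splittable demands. From a candidate edge vector they build nested regions with small boundaries, solve the regions from the leaves upwards, and turn a failure into a cutting plane. We use their scheme, and Lemma~\ref{lem:regions} is theirs. Their reduction loses a constant factor in the opening costs and relies on rerouting a single splittable flow. Our decomposition lemma and the exchange step of Section~\ref{sec:label} are what allow unsplittable demands and remove that loss. The round-or-cut use of the ellipsoid method follows~\cite{CFLP,ASS}.

\subsection{Our techniques}

\textbf{High Level Ideas:} We first move the budget into the objective by putting a price on each facility. The goal is then to lose a constant factor in the service cost and nothing in the prices. A primal-dual step serves some of the small clients, and the others are gathered into packets of equal size. What remains has a constant number of sizes. We view it as a \emph{labelling} problem, in which each facility chooses a vector saying how many items of each size it takes.

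Our decomposition lemma shows that the difference of two labellings is a disjoint union of exchanges. Each exchange changes a constant number of sites, and their total diameter is proportional to the transportation cost of the difference. This is a metric version of the decomposition of an integer kernel vector into bounded ones~\cite{Graver}.

We process nested regions from the leaves upwards. Each region has a \emph{core} that is spanned by a cheap tree. Exchanges that touch the core are handled together by one linear program. Exchanges that avoid the core are packed greedily. Greedy packing normally loses a constant factor of the saving. Here the loss can be charged to accepted exchanges that meet a subregion whose boundary the optimum crosses. The cutting planes make the total of these charges smaller than the saving already collected.

Finally, we apply the decomposition lemma to two solutions on opposite sides of the budget, and perform just enough exchanges to meet the budget.

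\section{Capacitated Knapsack Median Problem}

We treat the following integer program. For CKnM all $g_i$ are zero. Nonnegative values $g_i$ are needed in Section~\ref{sec:kflp}.
\begin{align*}
\text{Minimize}\quad & \textstyle\sum_i g_iy_i+\sum_{i,j}d_j\,c(i,j)\,x_{ij}\\
\text{subject to}\quad & \textstyle\sum_i x_{ij}=1 && \forall j\in\C\\
& \textstyle\sum_j d_jx_{ij}\le u_iy_i && \forall i\in\F\\
& \textstyle\sum_i f_iy_i\le\B,\qquad x_{ij},y_i\in\{0,1\}.
\end{align*}

Scale the demands and capacities so that $u_{\max}=1$, and let $1/\eps$ be a sufficiently large integer. In $O(\eps)$ the hidden constant is absolute. In every other $O(\cdot)$, and whenever we say ``constant'', it may depend on $\eps$. Distinct objects may be at distance zero. For a set $Z$, $c(v,Z)$ is the distance from $v$ to its nearest point, and is $\infty$ if $Z$ is empty.

A \emph{solution} $X=(S,\sigma)$ assigns each client to a facility of $S$. We put $f(X)=f(S)$ and $\cost(X)=g(S)+\serv(\sigma)$. A solution is \emph{exact} if it respects the capacities, and \emph{nearly exact} if each load is at most $u_i+O(\eps)$. It suffices to find nearly exact solutions and rescale $\eps$ at the end. A client is \emph{big} if $d_j>\eps$ and \emph{small} otherwise. The next lemma allows us to split small clients temporarily.

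\begin{lemma}[Shmoys and Tardos~\cite{ST}]\label{lem:st}
A fractional assignment of objects of size at most $s$ to facilities can be made integral in polynomial time. The new assignment uses only pairs used by the old one, has no larger cost, and increases each load by at most $s$.
\end{lemma}

Sections~\ref{sec:simplify}--\ref{sec:label} prove the following priced form of our result. Section~\ref{sec:budget} derives Theorem~\ref{thm:knap} from it.

\begin{proposition}\label{prop:price}
There are a constant $K\ge1$ and a polynomial time algorithm with the following property. Given facility prices $p_i\ge0$ and a number $R$ such that some exact solution has $p(S^*)+K\,\serv(\sigma^*)\le R$, it finds a nearly exact solution with $p(S)+\serv(\sigma)\le R$.
\end{proposition}

\subsection{Simplifying the problem instance}\label{sec:simplify}

For a point $x$, let $\rho(x)$ be the least radius of a closed ball around $x$ whose small clients have total demand at least $\eps^2$. If the total small demand is below $\eps^2$, let $\rho\equiv\infty$. Otherwise $\rho$ is $1$-Lipschitz, so $c(j,x)<\rho(j)/2$ implies $c(j,x)<\rho(x)$. In both cases, for every $x$,
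\begin{equation}\label{eq:near}
\text{the small clients $j$ with $c(j,x)<\rho(j)/2$ have total demand less than $\eps^2$.}
\end{equation}

\textbf{Serving small clients by dual ascent:} We run the algorithm of Jain and Vazirani~\cite{JV} on the small clients, with capped dual values as in~\cite{CKMN}. The values $\alpha_j$ grow from zero at unit rate. Client $j$ contributes $d_j\max\{0,\alpha_j-c(i,j)\}$ to facility $i$, and $i$ is \emph{tight} when its contributions reach $p_i$. The value $\alpha_j$ stops as soon as it is at least one of the following: the distance from $j$ to a tight facility, the distance from $j$ to a big client, or $\rho(j)/100$. The contributions to $i$ never exceed $p_i$.

Let $S_0$ be a maximal set of tight facilities no two of which have a common positive contributor. The facilities of $S_0$ and the big clients are called \emph{anchors}, and form the set $Z$. Suppose $j$ stops because of a tight facility $i$. Every positive contributor $k$ to $i$ has $\alpha_k\le\alpha_j$, so $c(j,S_0)\le3\alpha_j$ by maximality.

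Let $J$ be the set of small clients with $\rho(j)>0$ and $c(j,Z)\le3\alpha_j$, and let $P$ be the set of all other small clients. Every $j\in P$ has $\alpha_j=\rho(j)/100$, and $P$ is empty if $\rho\equiv\infty$. A positive contributor to $S_0$ lies in $J$ and contributes to only one facility of $S_0$. Hence
\begin{equation}\label{eq:jv}
p(S_0)+\tfrac13\sum_{j\in J}d_j\,c(j,Z)\le\alpha(J),\qquad\text{where }\alpha(J):=\sum_{j\in J}d_j\alpha_j .
\end{equation}
Each client of $J$ is sent to its nearest anchor. By~\eqref{eq:near}, an anchor receives less than $\eps^2$ demand in this way.

\textbf{A solution for the remaining clients:} The next lemma is used only in the analysis. It shows that, after paying $\alpha(J)$, we can still afford the remaining clients, and that we need no new facility with a very small load.

\begin{lemma}\label{lem:merge}
There is a constant $\tau_1>0$ with the following property. For every exact solution $(S^*,\sigma^*)$ there are a set $S'\subseteq S^*$ and an assignment $\psi$ of the big clients and $P$ to $S'\cup S_0$, which may split the clients of $P$ only, such that:
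(i) each load is at most $u_i+5\eps$;
(ii) each facility used by $\psi$ is in $S_0$, serves a big client, or receives at least $\eps^4$ demand from $P$;
(iii) $p(S')+\tau_1\serv(\psi)+\alpha(J)\le p(S^*)+O(\serv(\sigma^*))$.
\end{lemma}

\begin{proof}
Call a small client $j$ \emph{near} if $c(j,\sigma^*(j))<\alpha_j$, and \emph{far} otherwise. Call $i\in S^*$ \emph{shadowed} if it serves a near client of $J$. The \emph{relevant} clients of $i$ are its far clients in $P$ if $i$ is shadowed, and all its clients in $P$ otherwise. Let $m_i$ be their total demand. Let $s_i$ be the service cost at $i$, and let $a_i$ be the sum of $d_j\alpha_j$ over the clients of $J$ that $i$ serves. We claim that
\begin{equation}\label{eq:ai}
m_ia_i=O(s_i)\ \text{ for all $i$},\qquad a_i=O(s_i)\ \text{ if $i$ serves a big client.}
\end{equation}
If $i$ is not shadowed, then $a_i\le s_i$. If $i$ is shadowed and $m_i>0$, each relevant client $j$ has $\rho(i)\le\rho(j)+c(i,j)\le101\,c(i,j)$. So $m_i\rho(i)\le101s_i$, while $a_i\le\rho(i)+s_i$. If $i$ serves a big client $b$, then $\alpha_j\le c(j,i)+c(i,b)$ gives $a_i\le(1+1/\eps)s_i$. This proves~\eqref{eq:ai}.

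Call $i$ \emph{kept} if it serves a big client or $m_i\ge\eps^4$. A kept facility retains its big clients and its clients in $P$. Let $P'$ consist of the clients of $P$ at the other facilities. We reassign $P'$ in three steps.

\emph{Step 1.} Let $j\in P'$ be a client that is not relevant. Then $j$ is near and shares its facility with a near client $k\in J$. We have $c(j,k)\le(\rho(j)+\rho(k))/100$, so $\rho(k)\le1.03\rho(j)$. Hence $c(j,Z)\le\alpha_j+4\alpha_k\le6\alpha_j<\rho(j)/2$. Send $j$ to its nearest anchor.

\emph{Step 2.} Each relevant client of $P'$ has demand below $\eps^4$. Scan these clients by increasing $\rho$, and make $j$ a \emph{net point} if no earlier net point is within $2\rho(j)$. The closed balls of radius $\rho(x)$ around the net points $x$ are disjoint. Put each scanned client on the list of its nearest net point. In particular, a scanned client in the ball of $x$ is on the list of $x$. Sort each list by increasing $\rho$ and cut it into consecutive \emph{batches} of demand at most $3\eps^3$. If a list has more than one batch, we can make each of its batches have demand at least $\eps^3$.

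Let every batch that is not last on its list select one of its clients $j$, with probability proportional to $d_j$, and with it the facility $\sigma^*(j)$. The expected number of times $i$ is selected is at most $m_i/\eps^3<\eps$. The bipartite matching polytope is integral, so the selections can be coupled to make the selected facilities distinct. Assign each batch other than the first to the facility selected by the preceding batch. A client $j'$ travels at most $4\rho(j')$ to reach the selected client $j$. The further trips from $j$ to $\sigma^*(j)$ cost at most $3\,\serv(\sigma^*)$ in expectation.

\emph{Step 3.} The ball of a net point $x$ contains at least $\eps^2-3\eps^3$ small demand that already has a destination, counting the clients of $J$. Spread the first batch of $x$ proportionally over this demand, and let it follow that demand to its destination. Each unit of demand is accompanied by at most $4\eps$ units. A client $j$ of the first batch has $\rho(x)\le3\rho(j)$, so it reaches any client $k$ in the ball within distance $5\rho(j)$. If $k\in J$, the remaining trip has length at most $\rho(k)\le6\rho(j)$. If $k\in P$, the remaining trip is charged to the trip of $k$.

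Big clients stay where $\sigma^*$ puts them. By~\eqref{eq:near}, an anchor has received at most $2\eps^2$ demand from $P$. If the anchor is a big client $b$, forward this demand to $\sigma^*(b)$. Let $S'$ consist of the kept and the selected facilities. The load of a kept facility grows by a factor of at most $1+4\eps$. A selected facility receives between $\eps^3$ and $4\eps^3$. Membership in $S_0$ adds at most $2\eps^2$. This gives (i) and (ii).

Since $\rho(j)=100\alpha_j$ on $P$, we have $\mathbb E[\serv(\psi)]=O(\serv(\sigma^*)+\alpha(P'))$. Each $i\in S^*\setminus S'$ has $p_i\ge\sum d_j\alpha_j-s_i$, the sum being over its small clients. Therefore
\[
p(S^*)\ \ge\ p(S')+\alpha(J)-\sum_{i\in S'}a_i+\sum_{j\in P:\ \sigma^*(j)\notin S'}d_j\alpha_j-\serv(\sigma^*).
\]
By~\eqref{eq:ai}, the first sum has expectation $O(\serv(\sigma^*))$. The second has expectation at least $\alpha(P')/2$. For a small enough $\tau_1$, (iii) thus holds in expectation, and so for some outcome.
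\end{proof}

\subsection{Formulating the labelling problem}\label{sec:formulate}

Let $V$ be a finite set of \emph{sites} in a metric space. A map $z:V\to\mathbb R^q$ is \emph{balanced} if $\sum_vz_v=0$. For such a map, let $W(z)$ be the minimum cost of transporting the positive part to the negative part, summed over the $q$ coordinates. Maps on a subset of $V$ are extended by zero. We use the following standard facts.
\begin{itemize}
\item $W$ is a seminorm. If each coordinate of $\phi:V\to\mathbb R^q$ is $1$-Lipschitz, then $\sum_v\langle\phi(v),z_v\rangle\le W(z)$.
\item If the sites are ordered along a path of length $\ell$, and each prefix sum of $z$ has $1$-norm at most $a$, then $W(z)\le a\ell$.
\item An integral $z$ has an integral optimal plan. Let $w^z_e$ be the total amount it moves between the two sites of the pair $e$. Then $c\cdot w^z=W(z)$. If no pair with $w^z_e>0$ leaves a set $U$, then $z|_U$ is balanced and $W(z|_U)\le\sum_{e\subseteq U}c_ew^z_e$.
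\end{itemize}

Fix a finite set $\Gamma\subset\mathbb Z^q$ containing $0$. In the \emph{labelling problem}, each site $v$ has a price $p_v(\gamma)\in[0,\infty]$ for each label $\gamma\in\Gamma$. A labelling $z:V\to\Gamma$ has price $p(z)=\sum_vp_v(z_v)$. Constants may depend on $\Gamma$, which in our application depends only on $\eps$.

\begin{proposition}\label{prop:label}
There are a constant $K_0$ and a polynomial time algorithm with the following property. Given an instance and a number $R$ such that some balanced labelling has $p(z^*)+K_0W(z^*)\le R$, it finds a balanced labelling with $p(z)+W(z)\le R$.
\end{proposition}

\textbf{Encoding an assignment:} Consider \emph{items} whose sizes are positive multiples of a constant unit $\nu$, and facilities that take total size at most $2$. An item of size $t\nu$ is a site whose only label of finite price is the $t$-th unit vector, at price zero. A facility that takes $n_t$ items of size $t\nu$, for each $t$, is a site with label $-(n_1,n_2,\dots)$. A labelling is balanced exactly when the items can be assigned with these counts. In that case $W$ is the least total distance that the items travel.

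\begin{proof}[Proof of Proposition~\ref{prop:price}, assuming Proposition~\ref{prop:label}]
Compute $S_0$, $J$ and $P$. For $j\in P$, let $r(j)$ be the least radius of a closed ball around $j$ containing at least $\eps^4/2$ demand of $P$, or $\infty$ if there is none. We choose \emph{centers} by filtering~\cite{LV}. All anchors are centers. Scan $P$ by increasing $r$, and make $j$ a center if no center is within $2r(j)$. (If there is no anchor, then $P$ contains all small clients and $\rho$ is finite, so $r$ is finite.) Move each client of $P$ to its nearest center, and let $N$ be the cost of these moves. A center $x$ that is not an anchor is more than $2r(x)$ from every other center, so it receives at least $\eps^4/2$ demand.

Let $S'$ and $\psi$ be as in Lemma~\ref{lem:merge}. A client moves at most $\min\{2r(j),c(j,Z)\}$. Consider the demand of $P$ that $\psi$ sends to a facility $i$, of total amount $m$ and cost $s$. If $i\in S_0$, then $c(j,Z)\le c(j,i)$. If $i$ serves a big client $b$, then $c(j,Z)\le c(j,i)+c(i,b)$. Otherwise $m\ge\eps^4$, and Markov's inequality gives $r(j)\le c(j,i)+2s/m$. Summing over all $i$ shows that $N=O(\serv(\psi))$.

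Take $\nu=\eps^5$. Each big client is an item, with its size rounded down to a multiple of $\nu$. A center holding demand $m$ from $P$ gives $\lfloor m/\nu\rfloor$ items of size $\nu$, called \emph{packets}. Facility $i$ may take total size at most $u_i+6\eps$. Its price is $p_i$ if its label is nonzero and $i\notin S_0$, and is zero otherwise.

The assignment $\psi$ induces a fractional assignment of the packets of cost at most $N+\serv(\psi)$. By Lemma~\ref{lem:st}, there is a balanced labelling $z'$ with $p(z')\le p(S')$ and $W(z')=O(\serv(\psi))$. Choose a constant $\tau\in(0,1/3]$ so small that $\tau(K_0W(z')+N)\le\tau_1\serv(\psi)$. Let $K'$ be the constant hidden in Lemma~\ref{lem:merge}(iii), and suppose $R\ge p(S^*)+K'\serv(\sigma^*)$. Then
\[
p(z')+K_0\tau W(z')\le R':=R-\alpha(J)-\tau N .
\]
Proposition~\ref{prop:label}, with distances multiplied by $\tau$, gives a balanced $z$ with $p(z)+\tau W(z)\le R'$.

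Let $S$ consist of $S_0$ and the facilities with nonzero labels, and assign the items according to $z$. An anchor still holds its demand from $J$ and less than $\nu$ demand from $P$. An anchor in $S_0$ serves this demand, and a big client carries it along. Any other center spreads its remainder over its packets. Each item now carries at most $1+O(\eps)$ times its size. So the loads are at most $u_i+O(\eps)$, and the service cost is at most $\sum_{j\in J}d_jc(j,Z)+N+2W(z)$.

Apply Lemma~\ref{lem:st} to the small clients. By~\eqref{eq:jv}, the resulting solution has $p(S)+(\tau/2)\serv(\sigma)\le R$. Running the whole algorithm with distances multiplied by $2/\tau$ proves the proposition.
\end{proof}

\subsection{Decomposing a balanced labelling}

\begin{lemma}\label{lem:decomp}
For every finite $\Gamma\subset\mathbb Z^q$ there is a constant $L$ with the following property. The support of any balanced $z:V\to\Gamma$ can be partitioned in polynomial time into groups $G$ such that $|G|\le L$, $\sum_{v\in G}z_v=0$, and $\sum_G\diam(G)\le L\,W(z)$.
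\end{lemma}

\begin{proof}
We treat separately each connected component $U$ of the graph of pairs with $w^z_e>0$. Put $\omega=\sum_{e\subseteq U}c_ew^z_e$. Then $z|_U$ is balanced, $W(z|_U)\le\omega$ and $\diam(U)\le\omega$. Moreover, $U$ has a Hamiltonian path of length at most $2\omega$.

Let $\Gamma'$ be the set of labels occurring in $U$. The rational cone $\{n\in\mathbb R_{\ge0}^{\Gamma'}:\sum_\gamma n_\gamma\gamma=0\}$ is generated by a finite set of nonzero integer vectors $h$, which we call \emph{patterns}. There are finitely many choices of $\Gamma'$, so the number of patterns and their entries are bounded by constants. The following LP places $y_{hx}\ge0$ copies of pattern $h$ at $x\in U$, and sends an amount $a_{vx}\ge0$ of site $v$ to $x$:
\[
\min\sum_{v,x}c(v,x)a_{vx}\quad\text{s.t.}\quad\sum_xa_{vx}=1\ \ \forall v,\qquad\sum_{v:\,z_v=\gamma}a_{vx}=\sum_hh_\gamma y_{hx}\ \ \forall\gamma,x .
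\]
It is feasible, because the vector of label counts of $U$ lies in the cone.

\emph{The LP has value $O(\omega)$.} Its dual maximizes $\sum_v\lambda_v$ subject to
\[
\lambda_v-\beta_{z_v}(x)\le c(v,x)\ \ \forall v,x,\qquad\sum_\gamma h_\gamma\beta_\gamma(x)\le0\ \ \forall h,x .
\]
We may lower $\beta_\gamma(x)$ to $\max_{v:z_v=\gamma}(\lambda_v-c(v,x))$. Then each $\beta_\gamma$ is $1$-Lipschitz and $\beta_{z_v}(v)\ge\lambda_v$.

Let $\mathcal D$ be the convex cone of vectors $b$ with $\sum_\gamma h_\gamma b_\gamma\le0$ for all patterns $h$. By Farkas' lemma, for $b\in\mathcal D$ the system $\langle\phi,\gamma\rangle\ge b_\gamma$ $(\gamma\in\Gamma')$ has a solution $\phi\in\mathbb R^q$. Let $\Phi(b)$ be its solution of least Euclidean norm.

The map $\Phi$ is Lipschitz, with a constant that depends only on $\Gamma'$. To see this, for $I\subseteq\Gamma'$ let $M_I$ be the matrix with rows $I$, and let $M_I^+$ be its pseudoinverse. Let $\mathcal D_I$ be the set of $b\in\mathcal D$ for which $M_I^+b_I$ solves the system, is tight on $I$, and is a nonnegative combination of $I$. (For $I=\emptyset$ we read $M_I^+b_I$ as $0$.) These sets are closed and convex. By the optimality conditions for $\Phi$, they cover $\mathcal D$, and $\Phi(b)=M_I^+b_I$ on $\mathcal D_I$. Every segment in $\mathcal D$ is therefore covered by finitely many closed intervals, on each of which $\Phi$ is one of these linear maps.

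It follows that $\phi(x)=\Phi(\beta(x))$ is $O(1)$-Lipschitz on $U$. Hence
\[
\sum_v\lambda_v\le\sum_v\beta_{z_v}(v)\le\sum_v\langle\phi(v),z_v\rangle=O(W(z|_U))=O(\omega).
\]

\emph{Rounding.} Take an optimal LP solution and put $Y_h=\sum_xy_{hx}$. Along the Hamiltonian path, cut the first $\lfloor Y_h\rfloor$ units of pattern $h$ into consecutive pieces of mass one. Move each piece to one of its own points, creating a whole copy of $h$ there. Pieces of the same pattern span edge-disjoint subpaths.

Give each copy $h_\gamma$ slots of label $\gamma$. The LP solution yields a fractional matching that fills every slot with sites of the right label and uses each site at most once. Its cost is at most $O(\omega)+2\omega\sum_h\|h\|_1=O(\omega)$. Take an integral matching of no larger cost. The sites matched to one copy form a zero-sum group of constant size, whose diameter is at most the cost of its matching edges.

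The number of unmatched sites is $\sum_h(Y_h-\lfloor Y_h\rfloor)\|h\|_1=O(1)$. Their labels also sum to zero. They form one more group, of diameter at most $\omega$. Summing over the components proves the lemma.
\end{proof}

\subsection{Constructing the regions}

For a vector $w\ge0$ on pairs of sites, $w(\delta A)$ denotes its total on the pairs with exactly one site in $A$. The next lemma is due to Zhao and Xiao~\cite{ZX}. We recall its short proof.

\begin{lemma}\label{lem:regions}
Given $w\ge0$ and $\eta>0$, one can find in polynomial time a laminar family of \emph{regions}, containing $V$, with $w(\delta A)<\eta$ for every region $A$. The \emph{core} $Q_A$, obtained by removing the children of $A$ from $A$, is nonempty and is spanned by a tree of length $\ell_A$, where $\sum_A\ell_A\le2(c\cdot w)/\eta$.
\end{lemma}

\begin{proof}
Run the moat-growing procedure of Goemans and Williamson~\cite{GW}, a component $A$ being active when $w(\delta A)\ge\eta$. It gives a forest and dual values $y_A$ with $\sum_{A:e\in\delta A}y_A\le c_e$, with equality on the forest. Hence $\eta\sum_Ay_A\le c\cdot w$.

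Mark all final components but one. While some set that was once an inactive component is crossed by exactly one remaining edge, delete that edge and mark the set. Now contract the components present at any moment of the growth. No inactive component is a leaf of the remaining forest, so the active components have average degree at most two. The remaining forest therefore has length at most $2\sum_Ay_A$.

The marked sets are laminar, and no remaining edge crosses one. Any two remaining trees are separated by a marked set: for two pieces of the same original tree, consider the first deletion on the path between them. Also, there is exactly one more tree than there are marked sets. Taking the marked sets and $V$ as regions, each core is thus exactly one tree.
\end{proof}

The tree on a core lets us optimize over all changes to a labelling, if each change also pays for its distance to the core. For a map $e$ on a region $A$, put $D(e)=\sum_v\|e_v\|_1\,c(v,Q_A)$.

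\begin{lemma}\label{lem:core}
Let $b:A\to\Gamma$ be balanced. In polynomial time we can either decide that $A$ has no balanced labelling of finite price, or find one, $z$, such that every balanced labelling $y$ of $A$ satisfies
\[
p(z)+W(z-b)\le p(y)+W(y-b)+2D(y-b)+O(\ell_A).
\]
\end{lemma}

\begin{proof}
Let $\Gamma^*=\Gamma-\Gamma$, and let $\pi(v)$ be a core site nearest to $v$. Enumerate the polynomially many vectors $n\in\{0,\dots,|A|\}^{\Gamma^*}$ with $\sum_\gamma n_\gamma\gamma=0$. For each one, take a variable $\xi_{v\gamma}\ge0$ whenever $b_v+\gamma$ is a label of finite price at $v$. Impose $\sum_\gamma\xi_{v\gamma}=1$ for all $v$ and $\sum_v\xi_{v\gamma}=n_\gamma$ for all $\gamma$. Let $\bar\xi$ be the balanced map obtained by placing $\xi_{v\gamma}\gamma$ at $\pi(v)$, for all $v$ and $\gamma$. Minimize
\[
\sum_{v,\gamma}\xi_{v\gamma}\bigl(p_v(b_v+\gamma)+\|\gamma\|_1\,c(v,\pi(v))\bigr)+W(\bar\xi).
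\]
This is a linear program. A balanced labelling $y$ of finite price gives a feasible point, for its own counts, of value at most $p(y)+W(y-b)+2D(y-b)$. If all the programs are infeasible, no such $y$ exists. Otherwise let $\xi$ be the best point over all $n$.

Order the sites by the position of $\pi(v)$ on a Hamiltonian path of $Q_A$ of length at most $2\ell_A$. For each $\gamma$ and each prefix, constrain the sum of the variables $\xi_{v\gamma}$ over that prefix to lie between the floor and the ceiling of its current value. All the constraints together come from two laminar families, so they define an integral polytope. Choose an integral point $\xi'$ of it at which the first term of the objective is no larger.

The point $\xi'$ has the counts $n$, so it defines a balanced labelling $z$. The prefix sums of $\bar\xi'-\bar\xi$ have constant norm, so $W(\bar\xi')\le W(\bar\xi)+O(\ell_A)$. Finally, $W(z-b)\le D(z-b)+W(\bar\xi')$.
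\end{proof}

\subsection{Labelling the regions}\label{sec:label}

We now prove Proposition~\ref{prop:label}. Let $L$ be the constant of Lemma~\ref{lem:decomp} for $\Gamma^*$. For a balanced map $e$ with values in $\Gamma^*$ and at most $L$ sites in its support, let $\len(e)$ be $\kappa$ times the diameter of the support. The constant $\kappa\ge1$ is chosen so that $W(e)\le\len(e)$ always holds.

Given a vector $w$, and a constant $\eta<1$ fixed below, build the regions. We compute a balanced labelling $z^A$ of finite price for each region $A$, children first.
\begin{enumerate}
\item Let $b^A$ agree with $z^B$ on each child $B$ of $A$, and let it be zero on $Q_A$.
\item An \emph{exchange} is a nonzero balanced map $e$, supported on at most $L$ sites of $A\setminus Q_A$, such that $b^A+e$ gives these sites labels of finite price. Let $\save(e)$ be the resulting decrease in their price. The \emph{profit} of $e$ is $\save(e)-\len(e)$. Scan the exchanges of positive profit by decreasing profit, and accept each one whose support is disjoint from those already accepted. Let $M_A$ be the accepted set, and put $\hat b^A=b^A+\sum_{e\in M_A}e$.
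\item Obtain $z^A$ by applying Lemma~\ref{lem:core} to $\hat b^A$. Stop if $A$ has no balanced labelling of finite price.
\end{enumerate}
There are polynomially many exchanges, so a run takes polynomial time. For a completed run, put
\[
h_A=\sum_{e\in M_A}\save(e)+W(z^A-\hat b^A).
\]
An accepted exchange has $W(e)\le\len(e)<\save(e)$. Hence $W(z^A-b^A)\le h_A$, and summing over the regions gives $W(z^V)\le\sum_Ah_A$. Define the linear function
\[
\Psi(x)=\sum_A\Bigl(h_A\,x(\delta A)+\sum_{e\in M_A}\save(e)\sum_{\substack{B\text{ child of }A\\ B\text{ meets }e}}x(\delta B)\Bigr),
\]
where ``meets $e$'' refers to the support of $e$. By Lemma~\ref{lem:regions},
\begin{equation}\label{eq:psi}
\Psi(w)\le\eta(L+1)\sum_Ah_A .
\end{equation}

\begin{lemma}\label{lem:main}
There is a constant $K_1\ge1$, independent of $\eta$, with the following property. For every completed run and every balanced labelling $z^*$ of finite price, the vector $w^*=w^{z^*}$ satisfies
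\[
p(z^V)+\sum_Ah_A\le p(z^*)+K_1\Bigl(c\cdot w^*+\sum_A\ell_A+\Psi(w^*)\Bigr).
\]
\end{lemma}

\begin{proof}
Call a region \emph{closed} if $w^*(\delta A)=0$, and \emph{crossed} otherwise. A crossed region has $w^*(\delta A)\ge1$, and $V$ is closed.

Fix a closed region $A$. Let $\mathcal M$ be the family of maximal closed regions strictly inside $A$, and let $U_A=A\setminus\bigcup\mathcal M$. Let $\mathcal X$ be the family of regions strictly inside $A$ that are contained in no member of $\mathcal M$. All members of $\mathcal X$ are crossed. No pair used by $w^*$ leaves $U_A$. Therefore the labelling $z^\circ$ that equals $z^*$ on $U_A$ and $z^C$ on each $C\in\mathcal M$ is balanced. Telescoping gives $b^A=\sum_{C\in\mathcal M}z^C+\sum_{B\in\mathcal X}(z^B-b^B)$, and so
\[
W(z^\circ-b^A)\le\Lambda_A:=\sum_{e\subseteq U_A}c_ew^*_e+\sum_{B\in\mathcal X}h_B .
\]
Apply Lemma~\ref{lem:decomp} to $z^\circ-b^A$, and identify each group with the restriction of this map to it. The groups have total diameter $O(\Lambda_A)$. A \emph{core group} is one that meets $Q_A$. Every other group is an exchange.

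Call $e\in M_A$ \emph{exposed} if it meets a crossed child of $A$, and let $E_A$ be the total saving of the exposed exchanges. The map $z^\circ-b^A$ vanishes on the closed children. So every accepted exchange that meets a group is exposed. By the greedy rule, a non-core group of positive profit meets an accepted exchange, possibly itself, of at least the same profit. An accepted exchange meets at most $L$ groups. Hence
\begin{equation}\label{eq:greedy}
\sum_{G\text{ non-core}}\save(G)\le\sum_{G\text{ non-core}}\len(G)+L\,E_A=O(\Lambda_A+E_A).
\end{equation}

Let $y$ be obtained from $b^A$ by adding all core groups and all accepted exchanges that meet no core group. These have disjoint supports, so $y$ is a balanced labelling. Call the other accepted exchanges \emph{cancelled}. They are all exposed. Adding only the core groups to $b^A$ gives price $p(z^\circ)+\sum_{G\text{ non-core}}\save(G)$. By~\eqref{eq:greedy},
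\[
p(y)\le p(z^\circ)-\sum_{e\in M_A}\save(e)+O(\Lambda_A+E_A).
\]
The difference $y-\hat b^A$ is the sum of the core groups minus the sum of the cancelled exchanges. A site of a core group $G$ is within $\diam(G)$ of the core. A site of a cancelled exchange $e$ is within $\len(e)+\diam(G)$ of the core, where $G$ is a core group that $e$ meets. Each group meets at most $L$ accepted exchanges. Thus $W(y-\hat b^A)$ and $D(y-\hat b^A)$ are both $O(\Lambda_A+E_A)$. Lemma~\ref{lem:core} now gives
\[
p(z^A)+h_A\le\sum_{v\in U_A}p_v(z^*_v)+\sum_{C\in\mathcal M}p(z^C)+O(\Lambda_A+E_A+\ell_A).
\]

Sum this over all closed $A$. The sets $U_A$ partition $V$. Each closed region other than $V$ lies in exactly one family $\mathcal M$, so its price cancels. Each crossed region lies in exactly one family $\mathcal X$. Add $\sum_{B\text{ crossed}}h_B$ to both sides. The lemma follows because $\sum_{B\text{ crossed}}h_B+\sum_{A\text{ closed}}E_A\le\Psi(w^*)$.
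\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:label}]
Put $\eta=1/(2K_1(L+1))$ and $K_2=K_1(1+2/\eta)$, and suppose $p(z^*)+K_2W(z^*)\le R$. Consider the polytope of vectors $x$ on pairs of sites that satisfy:
\begin{enumerate}
\item[(a)] $0\le x_e\le|V|\max_{\gamma\in\Gamma}\|\gamma\|_1$ for each pair $e$;
\item[(b)] $x(\delta A)\ge1$ for each set $A$ with no balanced labelling of finite price;
\item[(c)] $p(z^V)+\sum_Ah_A\le R-K_2\,c\cdot x+K_1\bigl(c\cdot x+\sum_A\ell_A+\Psi(x)\bigr)$ for each completed run.
\end{enumerate}
By Lemma~\ref{lem:main}, the polytope contains $w^*$. The numbers $h_A$, $\ell_A$ and $\save(e)$ are combinations of prices and distances with polynomially bounded integer coefficients. So there are finitely many inequalities, each of polynomial encoding length.

Run the ellipsoid method. Given a query $w$ satisfying (a), perform the run for $w$. If the run stops at a region $A$, then $w(\delta A)<\eta$ violates (b). Otherwise test the inequality (c) of this run, and return it if $w$ violates it. If $w$ satisfies it, then~\eqref{eq:psi} and Lemma~\ref{lem:regions} bound its right side by $R+\frac12\sum_Ah_A$. In that case $p(z^V)+\frac12W(z^V)\le R$, and we output $z^V$.

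If every query received a violated inequality, the ellipsoid method would establish in polynomial time that the polytope is empty~\cite{GLS}. As it is not empty, we obtain an output in polynomial time. Doubling all distances beforehand proves the proposition with $K_0=2K_2$.
\end{proof}

\subsection{Meeting the budget}\label{sec:budget}

From now on we close every facility that serves no client. The next lemma moves from one solution towards another, paying in proportion to the facility cost saved.

\begin{lemma}\label{lem:interp}
Let $X=(S,\sigma)$ and $X'=(S',\sigma')$ be nearly exact, and let $0<\Delta\le H:=f(X)-f(X')$. Put $\Sigma=\cost(X)+\cost(X')$. In polynomial time we can find a nearly exact solution with facility cost at most $f(X)-\Delta$ and with cost
\[
O\Bigl(\cost(X)+\frac{\Delta+f_{\max}}{H}\,\Sigma\Bigr).
\]
\end{lemma}

\begin{proof}
We describe both solutions by labellings of the same sites, with unit $\nu=\eps^3$. Big clients are items, with sizes rounded down. Move each small client $j$ to $\sigma(j)$, and let $m_i$ be the small demand at $i\in S$. There are three cases.
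\begin{itemize}
\item If $m_i\ge\eps^2$, form $\lfloor m_i/\nu\rfloor$ packets of size $\nu$ at $i$, and spread the remainder over them.
\item If $m_i<\eps^2$ and $i$ serves a big client, let that client carry this demand. Moving the demand to the client costs no more than serving the client.
\item Otherwise call $i$ \emph{light}, and treat its demand as a single object.
\end{itemize}
The assignment $\sigma'$ induces a fractional assignment to $S'$ of the packets and of the demands of the light facilities, of cost at most $\Sigma$. Make it integral by Lemma~\ref{lem:st}, and let $o(i)$ be the destination of a light facility $i$.

For each $o\in S'$, divide the light facilities with $o(i)=o$ into \emph{bundles} of demand at most $2\eps^2$, all but one of demand at least $\eps^2$. The member of a bundle nearest to $o$ is its \emph{leader}, and the others are \emph{followers}. Each bundle is a new site located at $o$. It has two labels. Label $0$ means that its leader stays open. The other label makes it an item, whose size is the demand of the bundle rounded up to a multiple of $\nu$.

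In the labelling $z$, all bundles have label $0$, and each facility takes its big clients under $\sigma$ and its own packets. In $z'$, all bundles are items, and each facility takes its big clients under $\sigma'$ and the packets and bundles just assigned to it. Both labellings are balanced, and in both the total size at $i$ is at most $u_i+O(\eps)$. Also $W(z)=O(\cost(X))$ and $W(z')=O(\Sigma)$.

Give a facility site the weight $f_i$ when its label is nonzero. Give a bundle the facility cost of its leader as weight when its label is zero. All other weights are zero. The weight of $z$ plus the facility cost of all followers equals $f(X)$. The weight of $z'$ is at most $f(X')$.

Apply Lemma~\ref{lem:decomp} to $z'-z$, and consider two kinds of \emph{operations}.
\begin{itemize}
\item Switch one group from its labels in $z$ to its labels in $z'$. The \emph{gain} is the decrease in weight. The \emph{charge} is the diameter of the group, plus $g_i$ for each of its facilities in $S'$, plus $m_ic(i,o(i))$ for each member $i$ of one of its bundles.
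\item Close one follower $i$. The gain is $f_i$ and the charge is $m_ic(i,o(i))$.
\end{itemize}
The gains add up to at least $H$, each gain is at most $O(f_{\max})$, and the charges add up to $O(\Sigma)$. Perform operations of positive gain in increasing order of charge per unit gain, until the gain reaches $\Delta$. Their total charge $\chi$ is $O((\Delta+f_{\max})\Sigma/H)$.

The resulting labelling is balanced, and its value of $W$ is at most $W(z)+O(\chi)$. Open the facilities with nonzero labels, the leaders of unswitched bundles, and the followers that were not closed. Their facility cost is at most $f(X)-\Delta$, and their $g$-cost is at most $g(S)+\chi$. Assign the items according to the labelling.

A follower that was not closed keeps its demand. Within each bundle, the demand of the leader and of the closed followers is served at the leader if the bundle is unswitched. Otherwise it goes to $o$ and travels with the bundle's item. The trip from $i$ to the leader or to $o$ has length at most $2c(i,o(i))$, which has been charged. So the service cost is $O(\cost(X)+\chi)$.

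Each item carries at most $1+O(\eps)$ times its size, and each facility holds at most $2\eps^2$ further demand. Applying Lemma~\ref{lem:st} to the small clients gives the required nearly exact solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
We prove the theorem for the general integer program. Try powers of two for a value $T$ with $\mathrm{OPT}\le T\le2\,\mathrm{OPT}$. To cover $\mathrm{OPT}=0$, also try a positive $T$ so small that our final bound $O(T)$ is below every positive cost. We discard failed trials and return the cheapest solution that meets the relaxed constraints. So it suffices to consider the correct $T$.

For $\theta\ge0$, apply Proposition~\ref{prop:price} with $p_i=\theta f_i+g_i$ and $R=\theta\B+KT$. This gives a nearly exact solution $X_\theta$ with
\begin{equation}\label{eq:lag}
\theta f(X_\theta)+\cost(X_\theta)\le\theta\B+KT .
\end{equation}
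If $f_{\max}=0$, return $X_0$. Otherwise start from $\theta_0=KT/(\eps f_{\max})$ and halve $\theta$ until $\theta\B\le KT$. Call a solution \emph{affordable} if its facility cost is at most $\B+\eps f_{\max}$. By~\eqref{eq:lag}, the first solution in this sequence is affordable, and the last has cost at most $2KT$. If some affordable $X_\theta$ has cost at most $2KT$, return it.

Otherwise there are consecutive solutions $X=X_\theta$ and $X'=X_{2\theta}$ such that $X$ is not affordable, $X'$ is affordable, and $\cost(X')>2KT$. Put $\Delta=f(X)-\B>0$. Inequality~\eqref{eq:lag} gives
\[
\cost(X)\le KT,\qquad\theta\Delta\le KT,\qquad\B-f(X')\ge\frac{\cost(X')}{4\theta}.
\]
In Lemma~\ref{lem:interp} we therefore have $H\ge\Delta$ and $\Sigma/H\le8\theta$. The lemma gives a nearly exact solution within the budget, of cost $O(T+\theta\Delta+\theta_0f_{\max})=O(T)$.
\end{proof}

\section{Capacitated $k$-Facility Location Problem}\label{sec:kflp}

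\textbf{Proof of Theorem~\ref{thm:kflp}:} Let $g_i$ be the opening costs, and set $f_i=1$ for all $i$ and $\B=k$. The proof of Theorem~\ref{thm:knap} gives a solution whose total opening and service cost is $O(\mathrm{OPT})$, whose loads are at most $u_i+\eps u_{\max}$, and which opens at most $k+\eps$ facilities. We may take $\eps<1$, so at most $k$ facilities are open. Corollary~\ref{cor:kmed} is the case of uniform capacities and $g=0$. \qed

\section{Conclusion}

We showed that an arbitrarily small overload suffices for a constant factor approximation of uniform capacitated $k$-median and $k$-facility location with unsplittable demands, using at most $k$ facilities. The same holds for knapsack median, up to $\eps f_{\max}$ in the budget. Proposition~\ref{prop:label} allows any prices on any fixed set of integer vectors, so it may be useful for other constraints on the composition of clusters.

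Our argument leaves three questions for unsplittable demands. The first is whether the overload can be bounded by $\eps u_i$, rather than $\eps u_{\max}$, when the capacities differ widely. The second is whether the term $\eps f_{\max}$ can be removed for general facility costs. The third is whether the approximation factor can be made polynomial in $1/\eps$.

\end{document}
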